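# Summatory functions of regular sequences without Mellin–Perron summation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Heuberger–Krenn theorem on summatory functions of $q$-regular sequences, in its full form. One telescoping identity gives the periodic fluctuations, their Hölder continuity and the error term. One geometric series identifies their Fourier coefficients with residues of the Dirichlet series. The proof needs no Mellin–Perron summation, growth estimates on vertical lines or pseudo-Tauberian theorem.

## 1. The theorem, previous work, and what is new

Fix an integer $q\ge2$. A $q$-regular sequence [2] is the first component of a sequence $v\colon\mathbb N_0\to\mathbb C^d$ satisfying

$$v(qn+r)=A_rv(n)\qquad(n\ge0,\ 0\le r<q)\tag{1}$$

for some $d\times d$ matrices $A_r$. Put $C=A_0+\dots+A_{q-1}$. Choose $R>0$ such that all products of $j$ of the $A_r$ are $O(R^j)$, and put $\rho=\log_qR$.

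Let $m(\lambda)$ be the size of the largest Jordan block of $C$ for $\lambda$, or $0$ if $\lambda$ is not an eigenvalue. Let $\Lambda$ be the set of eigenvalues with $|\lambda|>R$, and let $\mu=\max_{|\lambda|=R}m(\lambda)$. Using the principal logarithm, write

$$F(N)=\sum_{0\le n<N}v(n),\qquad \mathcal V(s)=\sum_{n\ge1}\frac{v(n)}{n^{s}},\qquad \chi_\ell=\frac{2\pi i\ell}{\log q},\qquad s_{\lambda\ell}=\log_q\lambda+\chi_\ell .$$

For a $1$-periodic function $\Phi$, put $\widehat\Phi(\ell)=\int_0^1\Phi(u)e^{-2\pi i\ell u}\,du$.

**Theorem 1** (Heuberger–Krenn [10, §3.1], [11, Theorem A]).

**(a)** *There are continuous $1$-periodic functions $\Phi_{\lambda k}$ such that, as $N\to\infty$,*

$$F(N)=\sum_{\lambda\in\Lambda}N^{\log_q\lambda}\sum_{0\le k<m(\lambda)}(\log_qN)^k\,\Phi_{\lambda k}(\log_qN)+O\bigl(N^\rho(\log N)^\mu\bigr).$$

*If all eigenvalues of $C$ lie in $\Lambda$, the error term can be omitted.*

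**(b)** *Each $\Phi_{\lambda k}$ is Hölder continuous with every exponent $\alpha<\log_q(|\lambda|/R)$.*

**(c)** *The series $\mathcal V(s)$ converges absolutely and locally uniformly for $\Re s>\rho+1$. It continues meromorphically to $\Re s>\rho$, with poles only where $q^s$ is an eigenvalue of $C$. The Fourier series of $\Phi_{\lambda k}$ converges to it at every point, and*

$$\widehat\Phi_{\lambda k}(\ell)=\frac{(\log q)^k}{k!}\operatorname*{Res}_{s=s_{\lambda\ell}}\frac{(v(0)+\mathcal V(s))\,(s-s_{\lambda\ell})^k}{s}.\tag{2}$$

**(d)** *For $\Re s>\rho$,*

$$(I-q^{-s}C)\mathcal V(s)=\sum_{n=1}^{q-1}\frac{v(n)}{n^s}+q^{-s}\sum_{r=0}^{q-1}A_r\sum_{k\ge1}\binom{-s}{k}\Bigl(\frac rq\Bigr)^k\mathcal V(s+k),$$

*and the right side converges absolutely and locally uniformly there.*

Taking first components gives the scalar formulas of [10]. Hölder exponents are always taken in $(0,1]$. This loses nothing in (b): $C^j$ is a sum of $q^j$ products of size $O(R^j)$, so $|\lambda|\le qR$.

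### Previous proofs

Dumas [6, 7] obtained the asymptotic expansion, with Hölder continuous coefficients, by solving dilation equations. Heuberger, Krenn and Prodinger [13] proved Theorem 1 with (2) restricted to $|\lambda|>1/q$. Heuberger and Krenn [10] removed the restriction.

The simplest complete proof I know is their restructured one in [11], which is also the source used in [12]. It has four stages:

1. Construct the fluctuations as infinite sums over digit expansions, and prove their Hölder continuity.
2. Continue $\mathcal V$ meromorphically and bound it on vertical lines.
3. Apply Mellin–Perron summation of higher order and shift the contour.
4. Return to the original sum by a pseudo-Tauberian theorem extending that of [9].

### What is new

We replace stage 1 by a telescoping identity. The bounds in stage 2 and all of stages 3 and 4 become unnecessary. Those stages serve to invert a Mellin transform, but once (a) is known, the transform can be computed directly and its residues read off.

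The proof also shows that (a)–(c) do not require regularity.

**Theorem 2.** *Let $v\colon\mathbb N_0\to\mathbb C^d$ be any sequence, $C$ any $d\times d$ matrix and $R>0$. With the notation above, suppose that*

$$v(N)=O(N^\rho)\qquad\text{and}\qquad F(qN)-CF(N)=O(N^\rho)\qquad(N\ge1).\tag{H}$$

*Then (a), (b) and (c) hold, where for the last sentence of (a) we assume $F(qN)=CF(N)$ for all $N\ge1$. Each $\Phi_{\lambda k}$ takes values in the generalised eigenspace of $\lambda$.*

The individual devices have precedents:

- Linear interpolation followed by iteration is used for scalar recurrences by Hwang, Janson and Tsai [14]. The resulting series is of the kind used by Delange [5].
- Scaling limits of summatory functions appear in Brillhart, Erdős and Morton [3], who also relate Fourier coefficients to poles for the Rudin–Shapiro sequence. Zhou [15] uses such a limit for another scalar problem.
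- Reading poles from asymptotics is the "direct mapping" principle of [8]. Dumas [7] also uses a Mellin transform to compute Fourier coefficients.
- Removing a matrix multiplier by a matrix logarithm is Floquet's device.

The contribution here is to combine these into a proof of the whole theorem. That proof occupies Sections 2 and 3. Section 4 is not needed for it and gives short proofs of the other two theorems of [10], correcting one side claim.

## 2. Proof of Theorem 2

### Step 1. Interpolate and telescope

For real $t\ge1$ put

$$F(t)=\int_0^tv(\lfloor y\rfloor)\,dy,\qquad E(t)=F(qt)-CF(t).$$

This $F$ agrees with the previous one at integers. The function $E$ is continuous and piecewise linear, with slope $qv(\lfloor qt\rfloor)-Cv(\lfloor t\rfloor)$. Hypothesis (H) bounds both this slope and the values of $E$ at integers. Hence

$$E(t)=O(t^\rho),\qquad E'(t)=O(t^\rho),\tag{3}$$

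the latter away from the break points. Iterating $F(qt)=CF(t)+E(t)$ gives

$$F(q^Jt)=C^JF(t)+\sum_{j=0}^{J-1}C^{J-1-j}E(q^jt).\tag{4}$$

The projections onto the generalised eigenspaces commute with $C$, so they preserve the hypotheses. In Steps 2 and 3 we may therefore assume $(C-\lambda I)^m=0$, where $m=m(\lambda)$. If $\lambda\ne0$, the binomial theorem gives

$$\|C^j\|=O\bigl(|j|^{m-1}|\lambda|^j\bigr)\qquad(j\to\pm\infty).\tag{5}$$

If $\lambda=0$, then $C^j=0$ for $j\ge m$.

### Step 2. Eigenvalues with $|\lambda|\le R$

By (3) and (4), uniformly for $1\le t\le q$,

$$F(q^Jt)=O\Bigl(R^J\sum_{j=0}^{J}\|C^j\|R^{-j}\Bigr).$$

The sum is bounded if $|\lambda|<R$ and is $O((J+1)^m)$ if $|\lambda|=R$. Thus, for all $t\ge1$, we have $F(t)=O(t^\rho)$ in the first case and $F(t)=O(t^\rho(1+\log t)^m)$ in the second.

### Step 3. Eigenvalues with $|\lambda|>R$

Fix $\alpha\in(0,1]$ with $Rq^\alpha<|\lambda|$. By (5),

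$$\sum_{j\ge0}\|C^{-j-1}\|\,(Rq^\alpha)^j<\infty.\tag{6}$$

Multiply (4) by $C^{-J}$. Since $E(q^jt)=O(R^jt^\rho)$, we may let $J\to\infty$ and define

$$G(t)=\lim_{J\to\infty}C^{-J}F(q^Jt)=F(t)+\sum_{j\ge0}C^{-j-1}E(q^jt).\tag{7}$$

The limit shows that $G(qt)=CG(t)$. The series shows that $F(t)=G(t)+O(t^\rho)$. If $E$ vanishes at the positive integers, it also shows that $F(N)=G(N)$ exactly.

For $t,t'\in[1,q]$, the two bounds in (3) give a constant $K$ with

$$\|E(q^jt)-E(q^jt')\|\le KR^j\min\{1,\,q^j|t-t'|\}\le K(Rq^\alpha)^j|t-t'|^\alpha .$$

Since $F$ is Lipschitz on $[1,q]$, (6) and (7) show that $G$ is $\alpha$-Hölder there.

The matrix $C/\lambda$ is unipotent. Its logarithm $L$ is given by a terminating series and satisfies $L^m=0$. Define

$$C^u=\lambda^ue^{uL}\quad(u\in\mathbb R),\qquad P(u)=C^{-u}G(q^u)\quad(u\ge0).$$

From $G(qt)=CG(t)$ we get $P(u+1)=P(u)$. As $C^{-u}$ and $q^u$ are smooth, $P$ is $\alpha$-Hölder on $[0,1]$. It therefore extends to a $1$-periodic $\alpha$-Hölder function on $\mathbb R$. Finally,

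$$G(q^u)=C^uP(u)=\lambda^u\sum_{0\le k<m}u^k\,\Phi_{\lambda k}(u),\qquad\text{where }\ \Phi_{\lambda k}=\frac{L^kP}{k!}.$$

Adding the contributions of all generalised eigenspaces proves (a) and (b). Since $F(\lceil t\rceil)-F(t)=O(t^\rho)$, we also have, for real $t\ge1$,

$$\sum_{0\le n<t}v(n)=\sum_{\lambda\in\Lambda}\sum_{0\le k<m(\lambda)}t^{\log_q\lambda}(\log_qt)^k\,\Phi_{\lambda k}(\log_qt)+O\bigl(t^\rho(1+\log t)^\mu\bigr).\tag{8}$$

### Step 4. The Fourier coefficients

Let $\Phi$ be continuous and $1$-periodic. For $\Re z>0$, substitute $t=q^{j+u}$ with $0\le u<1$ and sum the geometric series over $j\ge0$ to obtain

$$\int_1^\infty\Phi(\log_qt)\,t^{-z-1}\,dt=\frac{\log q}{1-q^{-z}}\int_0^1\Phi(u)\,q^{-zu}\,du .$$

The right side is meromorphic on $\mathbb C$. Its only possible poles are simple ones at $z=\chi_\ell$, with residue $\widehat\Phi(\ell)$. Apply $\bigl(-\frac1{\log q}\frac{d}{dz}\bigr)^k$ to both sides. It follows that

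$$\int_1^\infty(\log_qt)^k\,\Phi(\log_qt)\,t^{-z-1}\,dt\tag{9}$$

continues meromorphically to $\mathbb C$, with poles only at the $\chi_\ell$. Its principal part at $\chi_\ell$ is the single term $k!\,(\log q)^{-k}\,\widehat\Phi(\ell)\,(z-\chi_\ell)^{-k-1}$.

By (H), $\mathcal V(s)$ converges absolutely and locally uniformly for $\Re s>\rho+1$. For $\Re s>\max\{0,\rho+1\}$, termwise integration gives

$$\frac{v(0)+\mathcal V(s)}{s}=\int_1^\infty\Bigl(\sum_{0\le n<t}v(n)\Bigr)t^{-s-1}\,dt .$$

Insert (8). The error term contributes a function holomorphic for $\Re s>\rho$. The term indexed by $(\lambda,k)$ contributes (9) with $\Phi=\Phi_{\lambda k}$ and $z=s-\log_q\lambda$.

Hence the left side, and with it $\mathcal V$, continues meromorphically to $\Re s>\rho$ with poles only at the $s_{\lambda\ell}$. Different eigenvalues give different points, because $q^{s_{\lambda\ell}}=\lambda$. So the principal part of $(v(0)+\mathcal V(s))/s$ at $s_{\lambda\ell}$ is

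$$\sum_{0\le k<m(\lambda)}\frac{k!}{(\log q)^k}\,\frac{\widehat\Phi_{\lambda k}(\ell)}{(s-s_{\lambda\ell})^{k+1}}.$$

This proves (2), including the case $s_{\lambda\ell}=0$.

Convergence of the Fourier series follows from (b) by Dini's test. For completeness, here is Chernoff's argument [4]. Fix $u$, let $\Phi=\Phi_{\lambda k}$, and put

$$g(y)=\frac{\Phi(u+y)-\Phi(u)}{e^{2\pi iy}-1}.$$

By (b), $g$ is integrable over a period. Multiplying by the denominator and comparing Fourier coefficients gives, for $a,b\ge0$,

$$\sum_{\ell=-a}^{b}\widehat\Phi(\ell)e^{2\pi i\ell u}-\Phi(u)=\sum_{\ell=-a}^{b}\bigl(\widehat g(\ell-1)-\widehat g(\ell)\bigr)=\widehat g(-a-1)-\widehat g(b).$$

This tends to $0$ as $a,b\to\infty$, by the Riemann–Lebesgue lemma. ∎

## 3. Proof of Theorem 1

If $n\ge1$ has $j$ digits in base $q$, then $v(n)$ is a product of $j$ matrices $A_r$ applied to $v(0)$. So $v(n)=O(R^j)=O(n^\rho)$. Summing (1) over $n<N$ and $r<q$ gives $F(qN)=CF(N)$. Theorem 2 now yields (a), (b) and (c).

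Part (d) is the standard binomial computation, as in [1, 11]. For $\Re s>\rho+1$, splitting the indices modulo $q$ gives

$$\mathcal V(s)=\sum_{n=1}^{q-1}\frac{v(n)}{n^s}+q^{-s}\sum_{r=0}^{q-1}A_r\sum_{n\ge1}\sum_{k\ge0}\binom{-s}{k}\Bigl(\frac rq\Bigr)^k\frac{v(n)}{n^{s+k}}.$$

The terms with $k=0$ contribute $q^{-s}C\mathcal V(s)$. For $|s|\le B$ and $\Re s\ge\rho+\varepsilon$, the rest of the inner double sum is dominated termwise by a constant times

$$\sum_{k\ge1}\binom{B+k-1}{k}\Bigl(1-\frac1q\Bigr)^k\sum_{n\ge1}n^{-1-\varepsilon}\le q^B\zeta(1+\varepsilon).$$

We may therefore exchange the sums, which gives (d) for $\Re s>\rho+1$. The same bound gives absolute and locally uniform convergence for $\Re s>\rho$. The identity extends to that half-plane by analytic continuation. ∎

**Remark (matrix products and eigenvalues with $|\lambda|\le1/q$).** Equation (1) includes $v(0)=A_0v(0)$, which forces $v=0$ if $R<1$. So the range $R<|\lambda|\le1/q$ gained in [10] has content only for the matrix products studied in [11, 13], where (1) is not imposed at $n=r=0$.

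Our proof covers these too. In that setting $F(qN)=CF(N)+(I-A_0)v(0)$ for $N\ge1$. Append to $v$ a coordinate equal to $1$ at $n=0$ and to $0$ elsewhere. The new summatory function $\widetilde F=(F,1)$ satisfies

$$\widetilde F(qN)=\begin{pmatrix}C&(I-A_0)v(0)\\0&1\end{pmatrix}\widetilde F(N)\qquad(N\ge1).$$

Theorem 2 applies with the same $R$, however small. The numbers $m(\lambda)$ are unchanged, except that $m(1)$ may increase by one. Part (d) holds as before, since its proof uses (1) only for $n\ge1$.

## 4. The other two theorems of [10]

### 4.1. The pseudo-Tauberian theorem

We did not use this theorem, but it has independent interest. It follows from comparing a sum with an integral.

**Theorem 3** ([10, §4]). *Let $q>1$ be real, $\kappa\in\mathbb C$, $m\ge1$ and $0<\beta<\alpha\le1$. Let $\Phi_0,\dots,\Phi_{m-1}$ be $1$-periodic and $\alpha$-Hölder. Then there are $1$-periodic, continuously differentiable functions $\Psi_{-1},\dots,\Psi_{m-1}$ and a constant $c$ such that the functions*

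$$f(t)=t^\kappa\sum_{j=0}^{m-1}\frac{(\log t)^{m-1-j}}{(m-1-j)!}\Phi_j(\log_qt),\qquad T(t)=t^{\kappa+1}\sum_{j=-1}^{m-1}\frac{(\log t)^{m-1-j}}{(m-1-j)!}\Psi_j(\log_qt)$$

*satisfy*

$$\sum_{1\le n<N}f(n)=c+T(N)+O(N^{\Re\kappa+1-\beta}).$$

*For every $\ell\in\mathbb Z$, as $Z\to0$,*

$$\sum_{j=0}^{m-1}\widehat\Phi_j(\ell)Z^j=(\kappa+1+\chi_\ell+Z)\sum_{j=-1}^{m-1}\widehat\Psi_j(\ell)Z^j+O(Z^m).\tag{10}$$

*If $q^{\kappa+1}\ne1$, then $\Psi_{-1}=0$.*

*Proof.* Put $D=\kappa+1+\frac1{\log q}\frac d{du}$. We seek periodic solutions of

$$D\Psi_{-1}=0,\qquad D\Psi_j=\Phi_j-\Psi_{j-1}\quad(0\le j<m).\tag{11}$$

Let $a=(\kappa+1)\log q$. For continuous $1$-periodic $g$, the solutions of $Dy=g$ are

$$y(u)=e^{-au}\Bigl(y(0)+\log q\int_0^ue^{aw}g(w)\,dw\Bigr).$$

Such a solution is $1$-periodic exactly when $y(1)=y(0)$, that is, when

$$(e^a-1)\,y(0)=\log q\int_0^1e^{aw}g(w)\,dw.$$

Start with $\Psi_{-1}=0$ and solve (11) successively. If $e^a\ne1$, a suitable $y(0)$ always exists. If $e^a=1$, then $e^{-au}$ is periodic and is annihilated by $D$. In that case, before solving for $\Psi_j$, add to $\Psi_{j-1}$ the multiple of $e^{-au}$ that makes the last integral vanish for $g=\Phi_j-\Psi_{j-1}$. This preserves the earlier equations.

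Taking Fourier coefficients in (11) gives (10). By the product rule, (11) also gives $T'=f$.

Choose $\gamma\in(\beta,\alpha)$ with $\gamma\ne\Re\kappa+1$. On $[n,n+1]$ the function $f$ varies by $O(n^{\Re\kappa-\alpha}(1+\log n)^{m-1})$. Hence

$$\delta_n:=f(n)-\bigl(T(n+1)-T(n)\bigr)=O(n^{\Re\kappa-\gamma}).$$

If $\Re\kappa-\gamma>-1$, then $\sum_{n<N}\delta_n=O(N^{\Re\kappa+1-\gamma})$. Otherwise $\sum\delta_n$ converges and its tail satisfies this bound. In both cases, summing over $1\le n<N$ proves the expansion. ∎

### 4.2. Esthetic numbers

An integer is $q$-esthetic if any two adjacent digits of its base-$q$ expansion differ by exactly one. Let $X(N)$ count those in $[0,N)$, and put $\lambda_j=2\cos\frac{j\pi}{q+1}$.

**Corollary 4** (cf. [10, §2]). *There are continuous $2$-periodic functions $\Phi_j$ such that*

$$X(N)=\sum_{1\le j\le q/3}N^{\log_q\lambda_j}\,\Phi_j(\log_qN)+O\bigl((\log N)^\mu\bigr),$$

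*where $\mu=1$ if $3\mid q+1$ and $\mu=0$ otherwise. Their Fourier coefficients are obtained from (2). If $q$ is even, then $\Phi_j(u+1)=(-1)^{j+1}\Phi_j(u)$.*

*Proof.* Let $v(n)\in\mathbb C^q$ be the unit vector $e_{n\bmod q}$ if $n$ is esthetic, and $0$ otherwise. Then $X=\mathbf 1^\top F$, where $\mathbf 1$ is the all-ones vector.

Let $C$ be the adjacency matrix of the path on $0,\dots,q-1$. For $n\ge1$ we have $\sum_{r<q}v(qn+r)=Cv(n)$. So $F(qN)-CF(N)$ is constant for $N\ge1$, and (H) holds with $R=1$.

The eigenvalues of $C$ are $\lambda_1,\dots,\lambda_q$, all simple, with eigenvectors $w_j=\bigl(\sin\frac{(r+1)j\pi}{q+1}\bigr)_{0\le r<q}$. We have $\lambda_{q+1-j}=-\lambda_j$. Also $\lambda_j>1$ exactly when $j\le q/3$, and $\pm1$ are eigenvalues exactly when $3\mid q+1$. Theorem 2 gives the expansion, with

$$\Phi_j(u)=\mathbf 1^\top\Phi_{\lambda_j,0}(u)+e^{\pi iu}\,\mathbf 1^\top\Phi_{-\lambda_j,0}(u).$$

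For even $j$, reversing the coordinates negates $w_j$, so $\mathbf 1^\top w_j=0$. If $q$ is even, then $j$ and $q+1-j$ have opposite parity. The second term therefore vanishes for odd $j$, and the first for even $j$. ∎

In [10] it is asserted that all $\Phi_j$ are $1$-periodic when $q$ is even. This fails for $q=6$. There the number of esthetic numbers with $h$ digits is

$$X(6^h)-X(6^{h-1})=\mathbf 1^\top C^{h-1}(\mathbf 1-e_0)=c_1\lambda_1^h+c_3\lambda_3^h+c_5\lambda_5^h .$$

These counts are positive integers, and $\lambda_1,\lambda_3,\lambda_5$ are the roots of the irreducible polynomial $z^3-z^2-2z+1$. So the $c_j$ are Galois conjugates, and none is zero. Since $\lambda_5=-\lambda_2<-1$, the count is not of the form $c\lambda_1^h+c'\lambda_2^h+O(1)$, as $1$-periodicity would require.
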